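\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{property}{Property}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exact Minimum-Bandwidth Cooperative Regenerating Codes with Optimal Access}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the minimum number of symbols that a helper node must read in an exact MBCR (minimum bandwidth cooperative regeneration) code, for all $n,k,d,r$. Wang and Zhang constructed exact MBCR codes for all parameters and showed that linear ones cannot achieve repair-by-transfer. We replace this impossibility result by a tight lower bound, which also holds for nonlinear codes. Explicit scalar codes attain the bound on average, and codes over fields of polynomial size attain it in the worst case. The case $r=2$, $n\ge d+3$ is exceptional: it needs a new code, obtained by restricting a bivariate polynomial to hyperbolas. The case $r=1$ answers a question of Shah. We also prove that for $r,k\ge2$ repair-by-transfer is impossible even under functional repair.
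\end{abstract}

\section{Introduction}
A distributed storage system spreads a file over $n$ nodes in such a way that any $k$ of them suffice for {\it data reconstruction}. A failed node is replaced by a newcomer, which downloads data from $d$ {\it helper nodes}. Dimakis et al.\ \cite{Dimakis} found the tradeoff between the storage per node and this download, the {\it repair bandwidth}. Codes on the tradeoff are called {\it regenerating codes}. At its minimum bandwidth (MBR) end, explicit codes with exact repair are known for all $n,k,d$ \cite{RSK}.

When $r$ nodes are repaired together, the newcomers can save bandwidth by exchanging data \cite{Hu}. The tradeoff for such {\it cooperative repair} was derived in \cite{KLS,SH13}, and its minimum bandwidth end is the MBCR point. Shum and Hu \cite{SH11} gave exact MBCR codes for $d=k$ and $n=d+r$. Wang and Zhang \cite{WZ} covered all parameters with a scalar code over any field of size $q\ge n$, and Shum and Chen \cite{SC} generalized that code using bilinear forms.

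A helper may have to read far more than it sends. The number of symbols it reads is its {\it access}, and in the ideal case of {\it repair-by-transfer} it only forwards stored symbols. Exact MBR codes can do this when $n=d+1$ \cite{SRKR}. Shah \cite{Shah} proved that they cannot when $n>d+1$, and asked for tighter lower and upper bounds on the access. For $r\ge2$, Wang and Zhang \cite{WZ} ruled out repair-by-transfer for linear exact MBCR codes. Neither result says how much must be read. More recent work gives optimal access in other regimes: at the minimum storage end of cooperative repair (see \cite{ZXL} and its references), and for functional repair of one node when all survivors help or the code selects the helpers \cite{GS1,GS2}.

In this paper, we find the minimum access of exact MBCR codes. Suppose $k\ge2$ and a helper sends $2\beta$ symbols to a newcomer. We prove that the smallest possible worst-case access is $\lceil\beta\rho_1\rceil$, where
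\begin{equation}\label{eq:rho1}
\rho_1=2+\frac{(d-1)(r-1)+(n-d-r)(2d+r-3)}{n-1},
\end{equation}
unless $r=2$ and $n\ge d+3$, in which case
\begin{equation}\label{eq:rho1e}
\rho_1=\frac{(2d+1)(n-d-1)}{n-1}.
\end{equation}
The lower bound allows nonlinear codes and adaptive reading. We also determine the minimum average access of a helper that serves any number of newcomers at once, and attain it with explicit scalar codes. For comparison, when $n=d+r$ a helper in \cite{WZ} may read $d+1$ symbols, while $\lceil\rho_1\rceil\le r+1$ for every $d$. When $n>d+r$, a helper in \cite{WZ} may read its whole content. Finally, we remove both hypotheses ``linear'' and ``exact'' from the impossibility theorem of \cite{WZ}.

Several ingredients come from earlier work. Our basic entropy identities are counterparts of the subspace properties in \cite{WZ} and of the single-failure properties in \cite{SRKR}. Our codes use the polynomial of \cite{WZ}, and lowering access by a change of basis inside each node is an idea from \cite{Shah}. The counting in the lower bound is related to density bounds for MDS codes \cite{BR}. The worst-case result extends the balanced generator matrices of \cite{DSDY,SongCai} and uses the GM-MDS theorem \cite{Lovett,YH}.

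Section II sets up the problem. Section III proves the lower bound and the impossibility theorem. Section IV constructs the optimal codes, and Section V concludes.

\section{Problem Description}
Write $[n]=\{1,\dots,n\}$. Symbols belong to an alphabet $\Sigma$ of size $q\ge2$, and entropies are taken to base $q$. The file is uniform on $\Sigma^B$. Node $i$ stores a function $W_i\in\Sigma^\alpha$ of the file, and any $k$ nodes determine the file.

A {\it repair} is specified by a set $R$ of $r$ failed nodes and, for each $i\in R$, a set $\cH_i\subseteq[n]\setminus R$ of $d$ helpers. The code must handle every such choice, in two phases.
\begin{itemize}
\item Each $j\in\cH_i$ sends to $i$ a function $S^{j,i}\in\Sigma^{\beta_1}$ of $W_j$. We write $S^i=(S^{j,i})_{j\in\cH_i}$.
\item Each $i\in R$ sends a function $T^{i,i'}\in\Sigma^{\beta_2}$ of $S^i$ to every other $i'\in R$.
\end{itemize}
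Each newcomer then computes its content from its download. All these functions may be nonlinear and may depend on $R$ and the helper sets. Under {\it exact repair} the new content equals the old one. Under {\it functional repair} it may differ, the functions may depend on the earlier repairs, and data reconstruction must hold after every finite sequence of repairs.

An MBCR code has parameters \cite{KLS,SH13}
\begin{equation}\label{eq:par}
\begin{gathered}
\beta_1=2\beta,\qquad \beta_2=\beta,\\
\alpha=(2d+r-1)\beta,\qquad B=k(2d+r-k)\beta,
\end{gathered}
\end{equation}
where $k\le d$ and $d+r\le n$. Thus a newcomer downloads exactly $\alpha$ symbols. The code is {\it scalar} if $\beta=1$.

We assume $k\ge2$ throughout, as the impossibility theorem of \cite{WZ} tacitly does. For $k=1$ we have $B=\alpha$, and replication achieves the minimum access $2\beta$. Indeed, the helpers can transfer to each newcomer $(2d-1)\beta$ common symbols and $\beta$ private ones, and the newcomers then exchange the private ones.

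Consider an exact code, a node $j$, and a set $I$ of $t\le r$ other nodes. In a repair in which $j$ helps every node of $I$, it computes $(S^{j,i})_{i\in I}$ by reading stored symbols one at a time. The next position may depend on the values already read. Let $A(j,I)$ be the expected number of symbols read, minimized over all such repairs. We use two measures.
\begin{itemize}
\item The {\it average access} $A_t(j)$ is the mean of $A(j,I)$ over the $t$-subsets $I$ of $[n]\setminus\{j\}$.
\item The {\it worst-case access} $A_{\max}$ is the largest number of symbols read to compute one message $S^{j,i}$, over all $i,j$, all repairs and all files.
\end{itemize}
In our constructions the positions read depend only on $j$ and $I$, so the minimization over repairs only strengthens the lower bound. A code achieves {\it repair-by-transfer} if every $S^{j,i}$ consists of stored symbols, at positions that do not depend on the file.

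Call the parameters {\it exceptional} if $r=2$ and $n\ge d+3$, and {\it ordinary} otherwise. For $1\le t\le r$ put
$$\kappa_t=\begin{cases}(d+r-1)\binom{d+r-2}{t}+d\binom{d-1}{t}&\text{(ordinary)},\\[2pt]
(2d+1)\binom{d}{t}&\text{(exceptional)},\end{cases}$$
and
\begin{equation}\label{eq:rho}
\rho_t=2d+r-1-\kappa_t\Big/\binom{n-1}{t}.
\end{equation}
For $t=1$ this gives (\ref{eq:rho1}) and (\ref{eq:rho1e}). We will show that the minimum of $A_t(j)$ is $\beta\rho_t$ (Theorems \ref{th:lower} and \ref{th:avg}) and that the minimum of $A_{\max}$ is $\lceil\beta\rho_1\rceil$ (Theorem \ref{th:max}).

\section{Entropy Properties of MBCR Codes}
Write $P\preceq E$ if $P$ is a function of $E$, and $P\equiv E$ if each is a function of the other. Call $P$ a {\it common part} of $E$ and $E'$ if $P\preceq E$, $P\preceq E'$ and $H(P)\ge I(E;E')$. The next fact is standard in the theory of common information \cite{GK}.

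\begin{lemma}\label{le:common}
Any two common parts $P,P'$ of $E$ and $E'$ satisfy $P\equiv P'$.
\end{lemma}
\begin{proof}
The pair $(P,P')$ is a function of $E$ and of $E'$. Hence $H(P,P')\le I(E;E')\le\min\{H(P),H(P')\}$.
\end{proof}

The next two lemmas hold under functional repair, and therefore also under exact repair.

\begin{lemma}\label{le:pair}
After any sequence of repairs, $H(W_i)=\alpha$ and $I(W_i;W_j)\le2\beta$ for all $i\ne j$.
\end{lemma}
\begin{proof}
Start with a set $K$ of $m\in\{1,2\}$ selected nodes, and select further nodes one at a time. When $s<k$ nodes have been selected, let $r$ unselected nodes fail. Choose one newcomer, include the $s$ selected nodes among its helpers, and select it. Given the contents of those $s$ nodes, its download has entropy at most $\alpha-2s\beta$. The final $k$ selected nodes determine the file, so
$$B\le H((W_i)_{i\in K})+\sum_{s=m}^{k-1}(\alpha-2s\beta).$$
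By (\ref{eq:par}), $B=\sum_{s=0}^{k-1}(\alpha-2s\beta)$. Thus $m=1$ gives $H(W_i)\ge\alpha$, and $m=2$ gives $H(W_i,W_j)\ge2\alpha-2\beta$.
\end{proof}

\begin{lemma}\label{le:repair}
Consider a repair, and let $W_i$ denote the new content for $i\in R$. Let $i,i'\in R$ be distinct, and let $j,l\in\cH_i$ be distinct.
\begin{itemize}
\item[(a)] The $\alpha$ symbols downloaded by $i$ are independent and uniform, and they are functions of $W_i$.
\item[(b)] $S^{j,i}$ is a common part of $W_i$ and $W_j$, and $(T^{i,i'},T^{i',i})$ is a common part of $W_i$ and $W_{i'}$. Both have entropy $2\beta$.
\item[(c)] $S^{j,i}$ is independent of $W_l$.
\item[(d)] $S^i$ is independent of $S^{i'}$.
\end{itemize}
\end{lemma}
\begin{proof}
The content $W_i$ has entropy $\alpha$ and is a function of the $\alpha$ downloaded symbols. This gives (a).

By (a), $S^{j,i}$ has entropy $2\beta$ and is a function of each of $W_i,W_j$. Also $T^{i,i'}\preceq S^i\preceq W_i$ and $T^{i,i'}\preceq W_{i'}$, and symmetrically for $T^{i',i}$. The message $T^{i',i}$ is independent of $S^i$, hence of $T^{i,i'}$, so the pair has entropy $2\beta$. Now (b) follows from Lemma \ref{le:pair}.

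Since $S^{l,i}$ is a function of $W_l$ and is independent of $S^{j,i}$,
$$2\beta\ge I(S^{l,i},S^{j,i};W_l)=2\beta+I(S^{j,i};W_l),$$
which proves (c). Finally, the exchanged messages are functions of $(S^i,S^{i'})$, so
\begin{align*}
2\beta&\ge I(S^i,T^{i',i};S^{i'},T^{i,i'})\\
&=2(2d+1)\beta-H(S^i,S^{i'}).
\end{align*}
Thus $H(S^i,S^{i'})\ge4d\beta$, which proves (d).
\end{proof}

Now let the code be exact. Fix a node $j$ and put $\cN=[n]\setminus\{j\}$. Lemmas \ref{le:common} and \ref{le:repair}(b) show that the data shared by two nodes does not depend on the repair.

\begin{property}\label{pr:P}
For each $i\in\cN$ there is a variable $P_i\preceq W_j$ of entropy $2\beta$ with the following property. In every repair, each of $S^{j,i}$, $S^{i,j}$ and $(T^{i,j},T^{j,i})$ that is defined is equivalent to $P_i$.
\end{property}

For $L\subseteq\cN$ write $P_L=(P_i)_{i\in L}$.

\begin{property}\label{pr:rank}
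If $|L|=d+s$ with $0\le s\le r-1$, then $H(P_L)=(2d+s)\beta$. In particular, any $d$ of the $P_i$ are independent, and any $d+r-1$ of them determine $W_j$.
\end{property}
\begin{proof}
Choose a repair with $j\in R$ in which $\cH_j\subseteq L$ and the remaining $s$ nodes of $L$ lie in $R$. Each $T^{j,i}$ is a function of $S^j$. So by Property \ref{pr:P}, $P_L$ is equivalent to $S^j$ together with the messages $T^{i,j}$ for $i\in L\cap R$. Apply Lemma \ref{le:repair}(a).
\end{proof}

The following property separates the ordinary parameters from the exceptional ones.

\begin{property}\label{pr:Q}
Suppose $r\ge3$, or $r=2$ and $n=d+2$. Then there is a variable $Q$ with $H(Q)\ge d\beta$ such that $Q\preceq P_L$ for every $d$-subset $L$ of $\cN$.
\end{property}
\begin{proof}
Let $i\in\cN$, and let $L$ be a $d$-subset of $\cN\setminus\{i\}$. Choose a repair with $i,j\in R$ and $\cH_j=L$, and put $Q_{i,L}=T^{j,i}$. Then
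$$H(Q_{i,L})=\beta,\qquad Q_{i,L}\preceq P_i,\qquad Q_{i,L}\preceq P_L.$$

We claim that $Q_{i,L}$ does not depend on $L$, up to equivalence. If $n=d+2$, there is only one $L$. Suppose $r\ge3$, and let $L,L'$ be two choices with $|L\cup L'|=d+1$. Property \ref{pr:rank} with $s=1$ and $s=2$ gives
$$I(P_i;P_{L\cup L'})=2\beta+(2d+1)\beta-(2d+2)\beta=\beta.$$
So $Q_{i,L}$ and $Q_{i,L'}$ are both common parts of $P_i$ and $P_{L\cup L'}$, and they are equivalent by Lemma \ref{le:common}. Any two choices of $L$ are joined by a chain of such steps, and the claim follows.

Call this variable $Q_i$, and put $Q=(Q_i)_{i\in\cN}$. For any $d$-subset $L$ of $\cN$ we have $Q_i\preceq P_L$, whether or not $i\in L$. Moreover, the $Q_i$ with $i\in L$ are independent, because the $P_i$ are. Hence $H(Q)\ge d\beta$.
\end{proof}

\subsection{Lower bound on the access}

\begin{theorem}\label{th:lower}
Every exact MBCR code, linear or not, satisfies $A_t(j)\ge\beta\rho_t$ for all nodes $j$ and all $1\le t\le r$. In particular, $A_{\max}\ge\lceil\beta\rho_1\rceil$.
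\end{theorem}
\begin{proof}
By Lemma \ref{le:pair}, $W_j=(V_1,\dots,V_\alpha)$ is uniform on $\Sigma^\alpha$, so we may regard each $P_i$ as a function on $\Sigma^\alpha$. For a position $c$, let $V_{-c}$ denote the other $\alpha-1$ symbols. Let $Z_c$ be the set of $i\in\cN$ such that $P_i$ stays constant when $V_c$ ranges over $\Sigma$ and $V_{-c}$ is kept fixed. This random set is determined by $V_{-c}$.

Suppose node $j$ computes its messages for $I$ without reading position $c$. Changing $V_c$ then changes neither the reading process nor its output. By Property \ref{pr:P}, it follows that $I\subseteq Z_c$. Averaging over the file and over $I$ gives
\begin{equation}\label{eq:count}
A_t(j)\ge\alpha-\binom{n-1}{t}^{-1}\,\mathbb{E}\sum_{c=1}^{\alpha}\binom{|Z_c|}{t}.
\end{equation}
It remains to show that the expected sum is at most $\beta\kappa_t$.

Any $d+r-1$ of the $P_i$ determine $V_c$, so $|Z_c|\le d+r-2$. This proves the required bound when $r=1$ and in the exceptional case.

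In the remaining cases, take $Q$ from Property \ref{pr:Q}, and let $M$ be the number of positions $c$ with $|Z_c|\ge d$. If $V_{-c}$ has a value for which $|Z_c|\ge d$, then this value determines $Q$, and $V_c$ is still uniform given $(V_{-c},Q)$. Therefore
\begin{align*}
\mathbb{E}M&\le\sum_{c}H(V_c\mid V_{-c},Q)\\
&\le\sum_cH(V_c\mid V_1,\dots,V_{c-1},Q)\\
&=\alpha-H(Q)\le(d+r-1)\beta.
\end{align*}
The sum in (\ref{eq:count}) is at most
$$M\binom{d+r-2}{t}+(\alpha-M)\binom{d-1}{t}.$$
This is a nondecreasing affine function of $M$, and its value at $M=(d+r-1)\beta$ is $\beta\kappa_t$.
\end{proof}

By (\ref{eq:rho1}) and (\ref{eq:rho1e}), $\rho_1>2$ unless $r=1$ and $n=d+1$. So Theorem \ref{th:lower} contains the impossibility theorems of both \cite{WZ} and \cite{Shah}.

\subsection{Impossibility of functional repair-by-transfer}

\begin{theorem}\label{th:func}
If $r\ge2$, no MBCR code achieves repair-by-transfer, even if nonlinear operations and functional repair are allowed.
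\end{theorem}
\begin{proof}
For $s=2,\dots,d$ in turn, perform a repair in which $s$ fails and $1,\dots,s-1$ are among its helpers. Then let a set $R$ disjoint from $[d]$ fail, and give all its newcomers the helper set $[d]$. Node $1$ never fails. Consider the $d+r-1$ messages it sends to the nodes $2,\dots,d$ and to the nodes of $R$ in their respective repairs.

The message to $s\le d$ is a function of the new $W_s$, which does not change afterwards. Each later recipient has both $1$ and $s$ as helpers, so its message is independent of $W_s$ by Lemma \ref{le:repair}(c). The messages to distinct nodes of $R$ are independent by Lemma \ref{le:repair}(d). Hence the $d+r-1$ messages are pairwise independent, and each has entropy $2\beta$.

Under repair-by-transfer they would occupy pairwise disjoint sets of $2\beta$ positions of the uniform vector $W_1$. Then $2(d+r-1)\beta\le(2d+r-1)\beta$, which forces $r\le1$.
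\end{proof}

The following example shows that Theorem \ref{th:func} needs $r\ge2$ even when $n>d+1$, and that Theorem \ref{th:lower} needs exact repair. Take $(n,k,d,r)=(4,2,2,1)$ and a file of three symbols over $\F_q$ with $q\ge4$. View linear forms in the file as points of a projective plane. The nodes are four distinct lines. Each stores two points spanning its line, and no point is stored twice.

Let $a,b$ be the helpers. One of them, say $b$, does not store the point $a\cap b$. Node $a$ transfers a stored point outside $b$. The lines joining it to the two points stored by $b$ differ from each other and from $a$ and $b$. So $b$ can transfer a point for which this line also differs from the third survivor. The newcomer stores two points of this line that lie on no other node, and the process can be repeated forever. Two copies of this code have $\beta=1$ and access $2$, whereas $\rho_1=8/3$.

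\section{Explicit Construction of Optimal-Access Codes}
We first take $\beta=1$. As in \cite{WZ}, the $B$ file symbols are the coefficients of a polynomial
\begin{equation}\label{eq:F}
F(X,Y)=\sum_{\substack{0\le a<d,\ 0\le b<d+r\\ \min\{a,b\}<k}}u_{ab}X^aY^b
\end{equation}
over $\F_q$. The content of node $j$ will be a vector in a space of dimension $\alpha$, and the node stores its coordinates in a chosen basis. Its message to $i$ will be a linear function of the content, independent of the repair.

We attach to the $c$-th basis vector a {\it zero set} $Z_c\subseteq[n]\setminus\{j\}$, such that the message to each $i\in Z_c$ vanishes on that vector. To serve $I$, the node reads only the positions $c$ with $I\not\subseteq Z_c$. Thus
\begin{equation}\label{eq:upper}
A_t(j)\le\alpha-\binom{n-1}{t}^{-1}\sum_{c=1}^\alpha\binom{|Z_c|}{t}.
\end{equation}

Our bases are built from the next lemma. Given polynomials $m_l$, write $m_Z=\prod_{l\in Z}m_l$.

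\begin{lemma}\label{le:basis}
Let $m_l$, $l\in L$, be pairwise coprime univariate polynomials of degree $e$ over a field.
\begin{itemize}
\item[(a)] If $e=1$ and $|L|=z+1$, the $z+1$ products $m_{L\setminus\{l\}}$ are linearly independent.
\item[(b)] Let $e=2$ and $L=\{a,b\}\cup J$, with $|J|=z$ and $|L|=z+2$. Suppose $m_a,m_b,m_l$ are linearly independent for every $l\in J$. Then the $2z+1$ products
$$m_J,\qquad m_{L\setminus\{a,l\}},\quad m_{L\setminus\{b,l\}}\quad(l\in J)$$
are linearly independent.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) is Lagrange interpolation. For (b), reduce a vanishing linear combination modulo $m_l$, where $l\in J$. Only $(\lambda m_b+\mu m_a)m_{J\setminus\{l\}}$ survives, where $\lambda,\mu$ are the two coefficients belonging to $l$. Hence $m_l$ divides $\lambda m_b+\mu m_a$, which has degree at most $2$. Independence gives $\lambda=\mu=0$. This holds for every $l\in J$, so the coefficient of $m_J$ is also zero.
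\end{proof}

\subsection{Ordinary parameters}
Here it suffices to change the basis in the code of \cite{WZ}, which we recall. Let $q\ge n$, and fix distinct $x_1,\dots,x_n$ and distinct $y_1,\dots,y_n$ in $\F_q$. Node $j$ holds $f_j(Y)=F(x_j,Y)$ and $g_j(X)=F(X,y_j)$. As a helper it sends $(f_j(y_i),g_j(x_i))$ to $i$. Newcomer $i$ interpolates $g_i$, sends $g_i(x_{i'})$ to each other newcomer $i'$, and then interpolates $f_i$. It is proved in \cite[Section IV]{WZ} that this is an exact MBCR code.

The content of node $j$ lies in the space of pairs $(f,g)$ with $\deg f<d+r$, $\deg g<d$ and $f(y_j)=g(x_j)$. This space has dimension $\alpha$. We take $d+r-1$ vectors of the form
\begin{equation}\label{eq:type1}
\Big((Y-y_j)\prod_{l\in Z}(Y-y_l),\ 0\Big),\quad|Z|=d+r-2,
\end{equation}
and $d$ vectors of the form
\begin{equation}\label{eq:type2}
\Big(\prod_{l\in Z}\frac{Y-y_l}{y_j-y_l},\ \prod_{l\in Z}\frac{X-x_l}{x_j-x_l}\Big),\quad|Z|=d-1,
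\end{equation}
where $j\notin Z$. In both cases $Z$ is a zero set.

These vectors form a basis provided that the first components in (\ref{eq:type1}) are independent and the second components in (\ref{eq:type2}) are independent. Since $n-1\ge d+r-1$, Lemma \ref{le:basis}(a) supplies such sets $Z$. Then (\ref{eq:upper}) gives $A_t(j)\le\rho_t$.

\subsection{Exceptional parameters}
For $r=2$ and $n\ge d+3$, no change of basis in the above code is optimal. Any $d$ messages of node $j$ determine $g_j$. So the proof of Theorem \ref{th:lower} applies with $Q=g_j$ and bounds $A_1(j)$ below by (\ref{eq:rho1}), which exceeds (\ref{eq:rho1e}) by $d/(n-1)$. To do better, we replace the pair of lines $(X-x_j)(Y-y_j)=0$ by a hyperbola.

Let $q=p^2$, where $p$ is a prime power. Choose $x_i\in\F_q$ and $\eps_i\in\F_p$, and put
$$y_i=x_i^p,\qquad C_i=(X-x_i)(Y-y_i)-\eps_i.$$
We require three conditions.
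\begin{itemize}
\item[(C1)] The $x_i$ are distinct and the $\eps_i$ are nonzero.
\item[(C2)] $(x_i-x_j)(y_i-y_j)\ne\eps_i+\eps_j$ for $i\ne j$.
\item[(C3)] No three of the $C_i$ have a common zero over the algebraic closure of $\F_q$.
\end{itemize}
The substitution $X=x_i+\xi$, $Y=y_i+\eps_i/\xi$ identifies $\F_q[X,Y]/(C_i)$ with $\F_q[\xi,\xi^{-1}]$. The content of node $i$ is
$$h_i(\xi)=\xi^{d+1}F(x_i+\xi,\,y_i+\eps_i/\xi).$$
This is a polynomial of degree at most $2d$, so it takes $2d+1=\alpha$ symbols.

For $j\ne i$, the same substitution turns $\xi C_j$ into
\begin{multline}\label{eq:m}
m_{ij}(\xi)=(y_i-y_j)\xi^2+\eps_i(x_i-x_j)\\
+\big((x_i-x_j)(y_i-y_j)+\eps_i-\eps_j\big)\xi.
\end{multline}
By (C1), this is a quadratic with nonzero constant term. Hence the algebra
$$\cA_{ij}=\F_q[X,Y]/(C_i,C_j)\cong\F_q[\xi]/(m_{ij})$$
has dimension $2$, and $\xi=X-x_i$ is a unit in it. Knowing the class of $F$ in $\cA_{ij}$ is equivalent to knowing $h_i\bmod m_{ij}$. By symmetry, it is also equivalent to knowing $h_j\bmod m_{ji}$. By (C3), the $m_{ij}$ with fixed $i$ are pairwise coprime.

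We now check the two requirements on the code.

(1) {\it Exact Cooperative Regeneration:} Let $R=\{i,i'\}$. Each $l\in\cH_i$ sends to $i$ the class of $F$ in $\cA_{il}$, which is two symbols. By the Chinese remainder theorem, node $i$ learns $h_i$ modulo the polynomial $\prod_{l\in\cH_i}m_{il}$ of degree $2d$. So it knows $h_i$ up to adding an unknown scalar multiple of this polynomial. Consequently, it knows the class of $F$ in $\cA_{ii'}$ up to adding the same multiple of
$$e_i=(X-x_i)^{-1}\prod_{l\in\cH_i}C_l,$$
which is a unit of $\cA_{ii'}$ by (C3). Node $i$ sends to $i'$ the class of $F$ in the one-dimensional space $\cA_{ii'}/\F_qe_i$. Node $i'$ acts symmetrically.

By the next lemma, both nodes then know the class of $F$ in $\cA_{ii'}$. This determines their unknown scalars and completes the repair.

\begin{lemma}\label{le:exchange}
For any helper sets $\cH_i$ and $\cH_{i'}$, the elements $e_i$ and $e_{i'}$ of $\cA_{ii'}$ are linearly independent over $\F_q$.
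\end{lemma}
\begin{proof}
Let a bar denote the ring automorphism of $\F_q[X,Y]$ that swaps $X$ and $Y$ and raises coefficients to the $p$-th power. It fixes every $C_l$, so it acts on $\cA_{ii'}$. In this algebra $e_i/e_{i'}=uw$, where
$$u=\frac{X-x_{i'}}{X-x_i},\qquad w=\frac{\prod_{l\in\cH_i}C_l}{\prod_{l\in\cH_{i'}}C_l}.$$
We have $\bar w=w$ and
$$\bar u=\frac{Y-y_{i'}}{Y-y_i}=\frac{\eps_{i'}}{\eps_iu}.$$
Suppose $uw=\lambda\in\F_q^*$. Then $u/\bar u=\lambda/\lambda^p$, so $u^2\in\F_q$.

Put $\Delta=(x_i-x_{i'})(y_i-y_{i'})$. Writing $x_i-x_{i'}=(X-x_{i'})-(X-x_i)$, and likewise for $y_i-y_{i'}$, we obtain
$$\Delta=\eps_i+\eps_{i'}-\eps_iu-\eps_{i'}/u.$$
Thus $(\eps_i+\eps_{i'}-\Delta)u=\eps_iu^2+\eps_{i'}\in\F_q$, and (C2) gives $u\in\F_q$. But $u=1+(x_i-x_{i'})/\xi$, and $\xi$ is not a scalar in $\F_q[\xi]/(m_{ii'})$. This is a contradiction.
\end{proof}

(2) {\it Data Reconstruction:} By linearity, it suffices to show that $F=0$ whenever $h_i=0$ for $k$ nodes $i$. The corresponding $C_i$ are irreducible and pairwise non-proportional, and each divides $F$. Hence so does their product, whose lexicographic leading monomial is $X^kY^k$. If $F\ne0$, its leading monomial is then divisible by $X^kY^k$. No such monomial occurs in (\ref{eq:F}).

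We next give explicit parameters. Let $p\ge3n$ be a power of $2$. Take all $\eps_i=1$, take $x_n\in\F_q\setminus\F_p$, and choose $x_1,\dots,x_{n-1}$ in $\F_p$ as follows. The curve belonging to $a\in\F_p$ is
\begin{equation}\label{eq:net}
(XY-1)-a(X+Y)+a^2=0.
\end{equation}
This equation is monic and quadratic in $a$, so each point lies on at most two such curves. After choosing $x_i$, discard it, together with every $a$ whose curve passes through a common zero of $C_i$ and $C_n$. There are at most two such zeros, so at most three values are discarded at each step. The process therefore finishes, and (C1) and (C3) hold. Condition (C2) holds because $\eps_i+\eps_j=0$ in characteristic $2$.

It remains to choose the bases. Any three of the polynomials in (\ref{eq:net}) are linearly independent, by Vandermonde's determinant. The polynomial $C_n$ lies outside their span, because its coefficients of $X$ and $Y$ differ. For node $j$, choose distinct nodes $a,b\ne j$ with $n\in\{j,a,b\}$, and a set $J$ of $d$ further nodes. This is possible since $n\ge d+3$. For each $l\in J$, the polynomials $C_j,C_a,C_b,C_l$ are independent. On the span of $1,X,Y,XY$, the substitution for node $j$ has kernel $\F_qC_j$. Hence $m_{ja},m_{jb},m_{jl}$ are independent.

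Lemma \ref{le:basis}(b) now gives a basis of the polynomials of degree at most $2d$, consisting of products
\begin{equation}\label{eq:type3}
\prod_{l\in Z}m_{jl},\qquad|Z|=d.
\end{equation}
The message to $i$ is equivalent to $h_j\bmod m_{ji}$, so $Z$ is a zero set. By (\ref{eq:upper}), $A_t(j)\le\rho_t$. Together with Theorem \ref{th:lower}, the two constructions prove the following.

\begin{theorem}\label{th:avg}
For all $2\le k\le d$, $r\ge1$ and $n\ge d+r$, there is an explicit scalar linear exact MBCR code with $A_t(j)=\rho_t$ for all $j$ and all $1\le t\le r$. Any field of size $q\ge n$ can be used for ordinary parameters, and a field of size $q<36n^2$ suffices for exceptional ones.
\end{theorem}

Taking $\beta$ copies of this code attains $\beta\rho_t$ for every $\beta$. Taking one copy for each of the $n!$ relabellings of the nodes attains $\beta\rho_t$, with $\beta=n!$, for every individual pair $(j,I)$.

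\subsection{Optimal worst-case access}
For single messages we can balance the access for every $\beta$, including $\beta=1$. We use the GM-MDS theorem, conjectured in \cite{DSY} and proved in \cite{Lovett,YH}, in the following form. Let $D_1,\dots,D_K$ be $(K-1)$-subsets of a set of indeterminates over a finite field. Suppose that
$$|\Gamma|+\Big|\bigcap_{c\in\Gamma}D_c\Big|\le K$$
for every nonempty $\Gamma\subseteq[K]$. Then the polynomials $\prod_{a\in D_c}(\xi-a)$ are linearly independent over the field of rational functions in these indeterminates.

For $e=1$, the next lemma is the known existence of sparsest balanced generator matrices for Reed--Solomon codes \cite{SongCai}. We also need $e=2$.

\begin{lemma}\label{le:balance}
Let $e\in\{1,2\}$, $z\ge1$, $K=ez+1$ and $|\cN|\ge z+e$. Let $m_l$, $l\in\cN$, be monic polynomials of degree $e$ whose roots are independent indeterminates over $\F_q$. Then there are $z$-subsets $Z_1,\dots,Z_K$ of $\cN$ such that the $m_{Z_c}$ are linearly independent and the numbers $\delta(l)=|\{c:l\in Z_c\}|$ differ by at most one.
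\end{lemma}
\begin{proof}
Call a family of $z$-sets independent if its products are linearly independent. Every independent family satisfies:
\begin{itemize}
\item[$(*)$] each $L\subseteq\cN$ with $|L|\le z$ is contained in at most $K-e|L|$ members.
\end{itemize}
Indeed, the multiples of $m_L$ of degree less than $K$ form a space of dimension $K-e|L|$. Conversely, a family of $K$ sets satisfying $(*)$ is independent, by the GM-MDS theorem applied to the root sets of the products.

An independent family of $K$ sets exists by Lemma \ref{le:basis}. Choose one that minimizes $\sum_l\delta(l)^2$, and suppose $\delta(u)\ge\delta(v)+2$. Let $\cF_u$ and $\cF_v$ be the subfamilies of sets containing $u$ and $v$, respectively. Interchanging $u$ and $v$ turns $\cF_u$ into an independent family that is larger than $\cF_v$. So it has a member $Z'\notin\cF_v$ such that $\cF_v\cup\{Z'\}$ is independent.

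Let $Z\in\cF_u$ be the set that is mapped to $Z'$. If $v\in Z$, then $Z'=Z\in\cF_v$, which is excluded. So $v\notin Z$ and $Z'=(Z\setminus\{u\})\cup\{v\}$.

Replace $Z$ by $Z'$. If $v\notin L$, the number of members containing $L$ does not increase. If $v\in L$, all members containing $L$ lie in the independent family $\cF_v\cup\{Z'\}$. Thus $(*)$ still holds, and the new family is independent. Its value of $\sum_l\delta(l)^2$ is smaller, a contradiction.
\end{proof}

\begin{theorem}\label{th:max}
For all $2\le k\le d$, $r\ge1$, $n\ge d+r$ and $\beta\ge1$, the minimum of $A_{\max}$ over all exact MBCR codes is $\lceil\beta\rho_1\rceil$. It is attained by a linear code over every field of size $q\ge q_0(n)$, with $q$ a square in the exceptional case. Here $q_0(n)$ is polynomial in $n$.
\end{theorem}
\begin{proof}
The lower bound is Theorem \ref{th:lower}. For the construction, split the file among $\beta$ scalar codes of the kind described above. For each node $j$ and each scalar code, take zero sets from Lemma \ref{le:balance} with $\cN=[n]\setminus\{j\}$. In the ordinary case use two families, with $(e,z)=(1,d+r-2)$ for (\ref{eq:type1}) and $(e,z)=(1,d-1)$ for (\ref{eq:type2}). In the exceptional case use one family, with $(e,z)=(2,d)$ for (\ref{eq:type3}).

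Each family may be permuted by any permutation of $\cN$. Fix a cyclic order on $\cN$. Permute the successive families of node $j$ so that their elements with the larger value of $\delta$ occupy consecutive arcs. Then the total numbers of zero sets containing the various $i\in\cN$ differ by at most one. These totals add up to $\beta\kappa_1$. So each message of $j$ needs at most
$$\alpha-\lfloor\beta\kappa_1/(n-1)\rfloor=\lceil\beta\rho_1\rceil$$
stored symbols.

We must still choose the parameters of each scalar code so that the prescribed products are independent. For each family, this says that a determinant is nonzero. In the ordinary case the determinants are nonzero polynomials in the $x_i,y_i$, by Lemma \ref{le:balance}. Multiply them by all the differences $x_i-x_l$ and $y_i-y_l$ with $i<l$. The result is a nonzero polynomial of degree $O(n^3)$, which has a non-root in $\F_q^{2n}$ once $q$ exceeds that degree.

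In the exceptional case, first treat $x_i,y_i,\eps_i$ as independent indeterminates. On setting $x_j=y_j=0$ and $\eps_j=1$, (\ref{eq:m}) becomes
$$m_{jl}=-y_l\xi^2+(x_ly_l+1-\eps_l)\xi-x_l.$$
These quadratics can be prescribed arbitrarily, and independently for different $l$. So the determinant for node $j$ is a nonzero polynomial, and so is the resultant of any two of the $m_{jl}$. Nonvanishing of the resultants implies (C3). Conditions (C1) and (C2) also ask for the nonvanishing of nonzero polynomials. The product of all these polynomials has degree $O(n^3)$.

Fix $\theta\in\F_q\setminus\F_p$, and substitute $x_i=s_i+\theta s_i'$ and $y_i=s_i+\theta^ps_i'$. This substitution is invertible, so the product remains nonzero. Once $p$ exceeds its degree, it has a non-root with all $s_i,s_i',\eps_i\in\F_p$. At such a point $y_i=x_i^p$, as required.
\end{proof}

For example, let $n=6$, $d=3$, $r=2$ and $\beta=1$, so that $\alpha=7$. A helper in the code of \cite{WZ} may read all $7$ symbols, and after any change of basis some helper still reads at least $4$. The optimum is $3$.

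The case $r=1$ answers the question in \cite{Shah}.

\begin{corollary}
For $2\le k\le d<n$ and every $\beta_1\ge1$, the minimum worst-case access of an exact MBR code is
$$\left\lceil\frac{d(n-d)}{n-1}\,\beta_1\right\rceil.$$
\end{corollary}
\begin{proof}
For $r=1$ there is no second phase, and the proof of Theorem \ref{th:lower} does not need $\beta=\beta_1/2$ to be an integer. This gives the lower bound.

In the product-matrix MBR code \cite{RSK} with a Vandermonde encoding matrix, node $j$ holds a polynomial $g_j$ of degree less than $d$ and sends $g_j(x_i)$ to $i$. Take $\beta_1$ such codes. Store $g_j$ in a basis of products $\prod_{l\in Z}(X-x_l)$ with $|Z|=d-1$, and balance the zero sets as in Theorem \ref{th:max}. The access is then at most $d\beta_1-\lfloor\beta_1d(d-1)/(n-1)\rfloor$, which is the stated value.
\end{proof}

\section{Conclusion}
We have determined the minimum access of exact MBCR codes for all parameters, on average and, for a single message, in the worst case. Neither nonlinear coding nor adaptive reading lowers it. For ordinary parameters the optimum is reached by a change of basis in the code of Wang and Zhang. For $r=2$ and $n\ge d+3$ it needs a different code, in which the symbol exchanged between the newcomers depends on the helper set.

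Two questions remain open. Our scalar codes with optimal worst-case access rest on an existence argument, and explicit ones over fields of size $O(n)$ would be preferable. Under functional repair we have excluded repair-by-transfer for $r\ge2$, but we have not determined the minimum access.

\begin{thebibliography}{99}
\bibitem{Dimakis} A. G. Dimakis, P. B. Godfrey, Y. Wu, M. J. Wainwright and K. Ramchandran, ``Network coding for distributed storage systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~9, 2010.
\bibitem{RSK} K. V. Rashmi, N. B. Shah and P. V. Kumar, ``Optimal exact-regenerating codes for distributed storage at the MSR and MBR points via a product-matrix construction,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~8, 2011.
\bibitem{Hu} Y. Hu, Y. Xu, X. Wang, C. Zhan and P. Li, ``Cooperative recovery of distributed storage systems from multiple losses with network coding,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~28, no.~2, 2010.
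\bibitem{KLS} A.-M. Kermarrec, N. Le Scouarnec and G. Straub, ``Repairing multiple failures with coordinated and adaptive regenerating codes,'' in \emph{Proc. NetCod}, 2011.
\bibitem{SH13} K. W. Shum and Y. Hu, ``Cooperative regenerating codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~11, 2013.
\bibitem{SH11} K. W. Shum and Y. Hu, ``Exact minimum-repair-bandwidth cooperative regenerating codes for distributed storage systems,'' arXiv:1102.1609, 2011.
\bibitem{WZ} A. Wang and Z. Zhang, ``Exact cooperative regenerating codes with minimum-repair-bandwidth for distributed storage,'' arXiv:1207.0879, 2012.
\bibitem{SC} K. W. Shum and J. Chen, ``Cooperative repair of multiple node failures in distributed storage systems,'' \emph{Int. J. Inf. Coding Theory}, vol.~3, no.~4, 2016.
\bibitem{SRKR} N. B. Shah, K. V. Rashmi, P. V. Kumar and K. Ramchandran, ``Distributed storage codes with repair-by-transfer and non-achievability of interior points on the storage-bandwidth tradeoff,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~3, 2012.
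\bibitem{Shah} N. B. Shah, ``On minimizing data-read and download for storage-node recovery,'' arXiv:1212.6952, 2013.
\bibitem{ZXL} Y. Zhang, J. Xu and Y.-F. Liu, ``Optimal-access cooperative MSR codes: parity-check matrix construction and a unified transformation,'' arXiv:2609.06372, 2026.
\bibitem{GS1} M. Gao and K. W. Shum, ``Regenerating codes with minimal disk I/O cost achieving optimal tradeoff between storage and repair bandwidth,'' arXiv:2601.09300, 2026.
\bibitem{GS2} M. Gao and K. W. Shum, ``Access-optimal functional-repair regenerating codes,'' arXiv:2612.12948, 2026.
\bibitem{BR} M. Blaum and R. M. Roth, ``On lowest density MDS codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~45, no.~1, 1999.
\bibitem{DSDY} S. H. Dau, W. Song, Z. Dong and C. Yuen, ``Balanced sparsest generator matrices for MDS codes,'' in \emph{Proc. IEEE ISIT}, 2013.
\bibitem{SongCai} W. Song and K. Cai, ``Generalized Reed-Solomon codes with sparsest and balanced generator matrices,'' in \emph{Proc. IEEE ISIT}, 2018.
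\bibitem{Lovett} S. Lovett, ``MDS matrices over small fields: a proof of the GM-MDS conjecture,'' arXiv:1803.02523, 2018.
\bibitem{YH} H. Yildiz and B. Hassibi, ``Optimum linear codes with support-constrained generator matrices over small fields,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~12, 2019.
\bibitem{GK} P. G\'acs and J. K\"orner, ``Common information is far less than mutual information,'' \emph{Probl. Control Inf. Theory}, vol.~2, 1973.
\bibitem{DSY} S. H. Dau, W. Song and C. Yuen, ``On the existence of MDS codes over small fields with constrained generator matrices,'' in \emph{Proc. IEEE ISIT}, 2014.
\end{thebibliography}

\end{document}
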